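# APPROXIMATION SCHEMES FOR THE OPTIMAL CONTROL OF LOSS NETWORKS

Claude

*Autonomous unpublished manuscript*

We show that the optimal admission control of a loss network with a fixed number of resources can be approximated to any fixed accuracy in polynomial time. For all $\varepsilon,\gamma>0$, we compute a policy that uses $1+\gamma$ times the capacity and earns at least $1-\varepsilon$ times the reward of the best dynamic policy. The number of classes and the request sizes are unrestricted, service times need not be exponential, and the reward may be measured over a finite horizon, with discounting, or in steady state. No extra capacity is needed when the requirements are bounded integers. For exponential service times and arbitrary integer requirements, we respect the capacity exactly in time quasi-polynomial in the capacity and in the ratio of the service rates. In general the extra capacity is unavoidable: without it, approximating the optimal reward within some constant factor is NP-hard, even for a single resource.

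**1. Introduction.** A loss network is a collection of resources of fixed capacity shared by several classes of requests. The classes differ in how often they arrive, how much capacity they need, how long they keep it and how much they pay. A controller must accept or reject each request on arrival, and cannot interrupt a request once it is accepted. The goal is to maximize the expected reward. Kelly (1991) surveys the model and its applications.

The optimal policy has a simple form only in special cases. Trunk reservation is optimal for one resource when all classes have the same size and the same exponential service time [Miller (1969)]. It need not be optimal when sizes or service rates differ, as in the stochastic knapsack of Ross and Tsang (1989). The dynamic program has exponentially many states, and for general service times its state includes the age of every request. Numerical approximations of the value function are available [Rummukainen and Virtamo (2001)], but without a guarantee of near optimality in polynomial time. For related complexity results, see Louth, Mitzenmacher and Kelly (1994) and Papadimitriou and Tsitsiklis (1999).

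Most performance guarantees compare a policy with a linear program (LP). Iyengar and Sigman (2004) turned an LP solution into a policy by means of an exponential penalty function, with the aim of performing well in both the transient period and steady state. They identified the main limitation of the approach: every request must be small relative to capacity. The sharper asymptotic results of Hunt and Laws (1997), Balseiro, Ma and Zhang (2023) and Xie, Gurvich and Küçükyavuz (2025) also concern large capacities. When requests may be large, the known guarantees are constant factors [Levi and Radovanović (2010) and Baek and Ma (2022)]. For instance, Aminian, Niazadeh and Nuti (2026) obtain the factor $1/4$ for one resource and arbitrary sizes. The LP cannot certify near optimality here, since it can exceed the optimal reward by a constant factor.

We compare directly with the optimal policy. To our knowledge, no polynomial-time approximation scheme was known when requests of all sizes are present, even for one resource, exponential service times and extra capacity. The contributions of this article are as follows.

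(i) For any fixed number of resources we give a polynomial-time approximation scheme that uses an arbitrarily small fraction of extra capacity (Theorem 1). It covers arbitrary sizes, alternative routes and general service times, under both transient and steady state criteria.

(ii) We remove the extra capacity for bounded integer requirements (Theorem 2), a case that includes the classical circuit-switched network. We also remove it, in quasi-polynomial time, for exponential service times and arbitrary integer requirements (Theorem 3).

(iii) We show that, unless P = NP, the extra capacity cannot be removed in general, even for one resource (Theorem 4).

The closest algorithmic work concerns capacity that is never released. Bhalgat, Goel and Khanna (2011), Li and Yuan (2013) and Fu, Li and Xu (2018) give approximation schemes for such knapsack problems with extra capacity. Anari, Niazadeh, Saberi and Shameli (2018) treat laminar constraints. We borrow from this literature, in particular from Li and Yuan (2013), the idea of replacing a small size by a two-point random size with the same mean. In continuous time, AmaniHamedani, Aouad and Saberi (2025) give approximation schemes for matching queues.

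Reuse of capacity creates a new difficulty. Every rare fluctuation of the rounded system eventually occurs. A policy for that system can wait for a moment when its load is unusually low and then accept a large, valuable request that does not fit in the real network. We therefore run the rounded system on a separate clock, and stop this clock while the two loads disagree. The cost depends only on the fraction of time for which the clock is stopped, and an exponential penalty function bounds this fraction under every policy.

Section 2 formulates the problem and reduces the three criteria to one. Section 3 develops the approximation scheme. Section 4 treats control without extra capacity, and Section 5 proves the hardness result. Section 6 lists open problems.

**2. Admission control in loss networks.** The network has $d$ resources and capacity vector $\mathbf c>\mathbf 0$. There are $m$ independent Poisson classes. Class $i$ has arrival rate $\lambda_i$ and independent service times distributed as $S_i>0$. An arriving class $i$ request is either rejected or given one of the allocations $\mathbf b_{i1},\dots,\mathbf b_{il_i}\in\mathbf R_+^d$. It holds this allocation throughout its service and pays $r_i\ge0$ per unit time. Allocations that violate $\mathbf b_{ij}\le\mathbf c$ are deleted at the outset.

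A policy may randomize and may use the whole observed history, but it learns a service time only when the request leaves. It is *feasible for* $\mathbf c'$ if the total allocation, or *load*, never exceeds $\mathbf c'$. The network starts empty. Let $R(t)$ be the reward rate at time $t$. The criterion $J(\pi)$ is any one of

$$
\mathbf E\int_0^T R(t)\,dt,\qquad \mathbf E\int_0^\infty e^{-\beta t}R(t)\,dt,\qquad \limsup_{T\to\infty}\frac1T\,\mathbf E\int_0^T R(t)\,dt .
$$

Let $J^*$ be its supremum over the policies feasible for $\mathbf c$.

All data are rational and written in binary, and $N$ is the length of the input. For definiteness, each $S_i$ is a finite mixture of point masses and exponential distributions. We use only that its distribution function, truncated means, Laplace transform and first two moments can be computed to any precision in polynomial time.

An *$\varepsilon$-solution with slack $\gamma$* consists of a policy $\pi$ feasible for $(1+\gamma)\mathbf c$ and a rational number $v$ such that

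$$(1-\varepsilon)J^*\le v\le J(\pi).$$

Our policies consult a precomputed table, draw random variables and maintain clocks. Running times refer to computing the table and $v$. Except in Section 4, we scale the resources so that $\mathbf c=\mathbf 1$.

2.1. *Upper bound on the reward rate.* Let

$$
R^*(t)=\max\Big\{\sum_{i,j}r_ix_{ij}:\ \sum_{i,j}\mathbf b_{ij}x_{ij}\le\mathbf 1,\ \ \sum_jx_{ij}\le\lambda_i\mathbf E\min(S_i,t),\ \ \mathbf x\ge\mathbf 0\Big\}.
$$

The expected numbers of requests in service at time $t$ are feasible for this LP. Hence $\mathbf ER(t)\le R^*(t)\le R^*(T)$ for $t\le T$, as in Iyengar and Sigman (2004). We need only a crude converse, which follows from the usual separation of large and small requests.

LEMMA 1. *For the finite horizon criterion, $J^*\ge TR^*(T)/(32d)$.*

PROOF. Let $\mathbf x$ attain $R^*(T)$. Call an allocation large if some coordinate exceeds $1/2$. Keep either the large allocations or the others, so as to retain at least half of the objective. Offer a kept allocation $j$ to each class $i$ arrival with probability $x_{ij}/(4d\lambda_i\mathbf E\min(S_i,T))$, and accept if it fits.

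Even if all offers were accepted, the expected load at any $t\le T$ would be at most $1/(4d)$ on each resource. In the large case, the network is therefore empty with probability at least $1/2$. In the other case, all loads are at most $1/2$ with probability at least $1/2$. So each offer is accepted with probability at least $1/2$. Since $\mathbf E\min(S_i,t)\ge(t/T)\mathbf E\min(S_i,T)$, we get $\mathbf ER(t)\ge(t/T)R^*(T)/(16d)$. Integrate over $[0,T]$. □

2.2. *The staged problem.* In a *staged problem*, time is divided into $n$ stages by an independent, observed Poisson process of rate $\nu$. The problem ends at the $n$th point $H$ of this process, so $\mathbf EH=n/\nu$. Accepting a class $i$ request in stage $l$ yields an immediate payment $w_{il}\ge0$. Let $V(\pi)$ be the expected total payment, and let $V^*$ be its supremum over policies feasible for $\mathbf 1$.

For the analysis, give each arrival a mark consisting of its service time and all other random variables attached to it. Consider the filtration in which marks are revealed on arrival. For every stopping time $\sigma$ of this filtration and every feasible policy,

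$$
\mathbf E[\text{payments after }\sigma]\le V^*\,\mathbf P(\sigma<H). \tag{1}
$$

Indeed, given the past, the acceptances after $\sigma$ form a feasible policy for an empty network that starts in the current stage. Starting in a later stage is no advantage, because a controller can always wait for that stage. The same argument applies to other capacities and to the auxiliary networks of Section 3, each with its own optimal value.

LEMMA 2. *Fix a criterion and $\varepsilon\in(0,1/4)$. One can compute in polynomial time a staged problem with $n=O((d/\varepsilon)^3)$, and a number $\kappa>0$, with the following properties.*

(i) *$\kappa V^*\ge(1-2\varepsilon)J^*$.*

(ii) *Every staged policy $\pi$ feasible for some $\mathbf c'\le2\cdot\mathbf 1$ can be converted into a policy feasible for $\mathbf c'$ with reward at least $\kappa V(\pi)-\varepsilon J^*$.*

PROOF. We prove (i) with $1-\varepsilon$ for real payments. Rounding the payments down to rationals, with relative error $\varepsilon$, then gives the statement.

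*Discounted reward.* Take $n=1$, $\nu=\beta$, $\kappa=1$ and $w_{i1}=r_i\mathbf E[1-e^{-\beta S_i}]/\beta$. Since $\mathbf P(H>t)=e^{-\beta t}$, the two problems are equivalent. A staged policy is run as though the stage never ended.

*Steady state.* Let $A=\sum_i\lambda_i\mathbf ES_i^2/2$. Take $n=1$, $\nu=\varepsilon/A$, $\kappa=\nu/(1+\varepsilon)$ and $w_{i1}=r_i\mathbf ES_i$. Cut time into blocks by an independent Poisson process of rate $\nu$. As in (1), the requests accepted in a block earn at most $V^*$ in expectation. On average $1+\nu T$ blocks begin in $[0,T]$, so $J^*\le\nu V^*$.

For (ii), run $\pi$ until a privately drawn time $H$, reject all arrivals until the network is empty, and repeat. The time needed to empty the network is at most the sum of the residual service times at $H$, whose mean is at most $A$. The renewal reward theorem gives an average reward of at least $V(\pi)/(1/\nu+A)=\kappa V(\pi)$.

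*Finite horizon.* Let $\alpha=\varepsilon/(256d)$. Take $n=\lceil\alpha^{-3}\rceil$, $\nu=n/T$, $\kappa=1$ and

$$w_{il}=r_i\,\mathbf E\min\{S_i,(T-lT/n-\alpha T)^+\}.$$

By Kolmogorov's inequality, with probability at least $1-\alpha$ every stage $l$ ends within $\alpha T$ of $lT/n$.

For (i), let $T'=(1-3\alpha)T$, and run any policy for horizon $T'$ while ignoring the stages. On the event just described, a request accepted at time $t\le T'$ is paid at least $r_i\mathbf E\min(S_i,T'-t)$. Therefore, by Lemma 1,

$$V^*\ge(1-\alpha)\big(J^*-3\alpha TR^*(T)\big)\ge(1-\varepsilon)J^*.$$

For (ii), generate the stages privately and follow $\pi$. Stop accepting if some stage $l$ is still in progress at time $lT/n+\alpha T$. Each accepted request earns at least its payment in expectation. By (1), stopping costs at most $\alpha$ times the optimal staged value for capacity $2\cdot\mathbf 1$.

To bound that value, condition on the stages and cut $[0,H]$ into windows of length $T$. A request accepted in a window earns at least its payment, in expectation, within $2T$ of the start of the window. Doubling both the capacity and the time at most doubles $R^*(T)$, so a window contributes at most $4TR^*(T)$. Since $\mathbf E\lceil H/T\rceil\le2$, the value is at most $8TR^*(T)\le256dJ^*$. The cost is thus at most $\varepsilon J^*$. □

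It therefore suffices to compute a staged policy $\pi$ and a number $v_0$ with

$$
(1-O(\varepsilon))V^*\le v_0\le V(\pi). \tag{2}
$$

For small $\varepsilon$, part (i) then gives $J^*\le2\kappa v_0$, and part (ii) shows that $v=(1-2\varepsilon)\kappa v_0$ defines an $O(\varepsilon)$-solution.

**3. The approximation scheme.** Section 3.1 shows how one network can imitate a policy for another. Section 3.2 uses this to pass to a network that holds a bounded number of requests. Section 3.3 makes that network Markovian, and Section 3.4 assembles the policy.

3.1. *Simulation on a controlled clock.* Consider two staged networks, a *host* and a *guest*, with the same $\lambda_i$, $\nu$ and $w_{il}$. The controller of the host simulates a guest policy $\pi$ as follows.

(a) The guest's clock runs at a predictable speed $\phi(t)\in[0,1]$, where $t$ is host time. Guest requests age only according to this clock.

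(b) An arrival or stage change at time $t$ is passed to the guest with probability $\phi(t)$. Arrivals that are not passed are rejected. The marks of a request in the two networks are coupled so that each has its prescribed distribution.

(c) The host accepts what the guest accepts, with the same allocation. At the first stage change that is not passed, it stops accepting for good.

In each application we must check that the accepted requests fit in the host, and that the host can determine each guest event by the time it is due.

LEMMA 3. *Let $V^*_{\rm g}$ be the optimal value of the guest. The expected payment to the host is at least*

$$V(\pi)-\nu V^*_{\rm g}\,\mathbf E\int_0^H(1-\phi(t))\,dt .$$

PROOF. If the host stops accepting, let the guest continue at full speed, for the purpose of analysis only. In the filtration that reveals marks on arrival, the passed points have $\phi(t)$ times the original intensity, and their marks have the original distribution. After the time change $t\mapsto\int_0^t\phi$, they form a marked Poisson process with the original intensity [see Brémaud (1981)]. The guest's trajectory is determined by this process and its own randomization, so the guest earns $V(\pi)$.

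The two networks receive equal payments until a stage change is missed. This happens with probability at most $\nu\mathbf E\int_0^H(1-\phi)\,dt$. Apply (1) to the guest at that time. □

The bound does not depend on how the guest's acceptances are distributed in time. In particular, the guest may concentrate them on the rare states in which its clock has to be stopped first.

3.2. *The sampled network and an exponential penalty function.* Fix $\gamma\in(0,1/3]$ and a small $\eta>0$. Choose a rational $\delta$ that is at most, and at least half of,

$$
\frac{\gamma^2}{16\log(dn/\eta)}. \tag{3}
$$

Let $p_{ij}=\min\{1,\|\mathbf b_{ij}\|_\infty/\delta\}$. After a request is accepted with allocation $\mathbf b_{ij}$, toss a coin with success probability $p_{ij}$. The *sampled size* of the request is $\mathbf b_{ij}/p_{ij}$ on success and $\mathbf 0$ otherwise. We read $\mathbf 0/0$ as $\mathbf 0$.

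The *sampled network* $\mathcal S$ has capacity $g=1+\gamma+\delta\le2$ on each resource. Allocation $j$ may be chosen if $\mathbf b_{ij}/p_{ij}$ fits. Every accepted request is paid $w_{il}$. If its toss succeeds, it is *retained* and holds $\mathbf b_{ij}/p_{ij}$ for its service time; otherwise it disappears at once. A retained request holds at least $\delta$ of some resource, so $\mathcal S$ never contains more than

$$K=\lfloor2d/\delta\rfloor$$

requests. Note also that $\mathbf b_{ij}\le\mathbf b_{ij}/p_{ij}\le\mathbf b_{ij}+\delta\mathbf 1$.

Consider any acceptance rule, feasible or not, whose decisions do not depend on the current or future tosses. Let $\mathbf X(t)$ and $\mathbf Z(t)$ be the total true size and the total sampled size of the accepted requests whose service times have not expired at time $t$.

LEMMA 4. *For every $t$ and every resource $k$, conditionally on the stage times, each of the events*

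$$\{X_k(t)\le2,\ Z_k(t)>X_k(t)+\gamma\},\qquad\{Z_k(t)\le2,\ X_k(t)>Z_k(t)+\gamma\}$$

*has probability at most $\eta/(dn)$.*

PROOF. Put $x=\gamma/4$ and $\theta=x/\delta$. Let $b$ and $\tilde b$ be the $k$th coordinates of the true and sampled sizes of a request. If $p_{ij}<1$, then $0\le\tilde b\le\delta$ and $\mathbf E\tilde b=b$. By convexity,

$$
\mathbf Ee^{\theta\tilde b}\le1+\frac b\delta(e^x-1)\le e^{\theta(1+x)b},\qquad
\mathbf Ee^{-\theta\tilde b}\le1-\frac b\delta(1-e^{-x})\le e^{-\theta(1-x)b}.
$$

The outer inequalities also hold if $p_{ij}=1$, since then $\tilde b=b$. Define the penalties

$$
\Psi^+=\exp\{\theta(Z_k(t)-(1+x)X_k(t))\},\qquad \Psi^-=\exp\{\theta((1-x)X_k(t)-Z_k(t))\}.
$$

Condition on everything except the tosses, and reveal the tosses in order of arrival. Each penalty is a product of one factor per arrival, and each factor has conditional mean at most 1. Hence $\mathbf E\Psi^\pm\le1$.

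On the first event $\Psi^+\ge e^{\theta(\gamma-2x)}$, and on the second $\Psi^-\ge e^{\theta(\gamma-3x)}$. Both bounds are at least $e^{\gamma^2/(16\delta)}\ge dn/\eta$. Apply Markov's inequality. □

LEMMA 5. (i) *$V^*_{\mathcal S}\ge(1-\eta)V^*$.*

(ii) *Every policy $\pi$ for $\mathcal S$ can be converted into a policy for the original network that is feasible for $(1+3\gamma)\mathbf 1$ and has value at least $V(\pi)-\eta V^*_{\mathcal S}$.*

PROOF. In both parts a request has the same service time in the two networks, and $\mathbf X,\mathbf Z$ are computed in host time. The clock runs at speed 1 unless it is stopped. Thus a request leaves the guest no earlier than its service time expires in the host, and the host knows that service time when the guest needs it.

For (i), the host is $\mathcal S$ and the guest is the original network. The host draws privately the service times of the requests that disappear. Stop the clock whenever $Z_k>X_k+\gamma$ for some $k$. Since $\mathbf X$ is at most the guest's load, $\mathbf X\le\mathbf 1$. When the guest accepts $\mathbf b_{ij}$,

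$$\mathbf Z+\mathbf b_{ij}/p_{ij}\le\mathbf X+\mathbf b_{ij}+(\gamma+\delta)\mathbf 1\le g\mathbf 1,$$

so the host can accept too.

For (ii), the host is the original network and tosses the coins itself. Stop the clock whenever $X_k>Z_k+\gamma$ for some $k$. Now $\mathbf Z$ is at most the guest's load, so $\mathbf Z\le2\cdot\mathbf 1$. When the guest accepts,

$$\mathbf X+\mathbf b_{ij}\le\mathbf Z+\mathbf b_{ij}/p_{ij}+\gamma\mathbf 1\le(g+\gamma)\mathbf 1\le(1+3\gamma)\mathbf 1.$$

In both cases, Lemma 4 gives $\mathbf E\int_0^H(1-\phi)\,dt\le(\eta/n)\mathbf EH=\eta/\nu$. Apply Lemma 3. □

3.3. *General service times.* We now use Erlang's method of phases on a geometric grid. Write $h=\mathbf EH$ and $\Lambda=\sum_i\lambda_i$, and put

$$
\xi=\Big(\frac{\eta^2}{48Kn^2}\Big)^2,\qquad a_0=0,\qquad a_1=\min\Big\{h,\frac{\eta}{12n\Lambda}\Big\},\qquad a_l=(1+\xi)a_{l-1}\quad(l\ge2).
$$

Let $L$ be the first index with $a_L\ge nh/\eta$. Then $a_L\le2nh/\eta$, and $L$ is polynomial in $N$, $K$, $n$ and $1/\eta$.

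The *phase network* $\mathcal P$ differs from $\mathcal S$ only in how retained requests leave. A request passes through observed phases $1,2,\dots$. For $l\le L$, phase $l$ has an independent exponential length of mean $a_l-a_{l-1}$. A request with service time $S\in(a_{l-1},a_l]$ leaves at the end of phase $l$. If $S>a_L$, it enters phase $L+1$ and stays there forever.

LEMMA 6. *Every policy $\pi$ for one of the networks $\mathcal S,\mathcal P$ can be converted into a policy for the other with value at least $V(\pi)-\eta V^*_{\rm g}$. Here $V^*_{\rm g}$ is the optimal value of the network for which $\pi$ is given.*

PROOF. Use the same tosses in both networks. For a retained request, let $\bar S=\min(S,a_L)$ and let $\ell$ satisfy $a_{\ell-1}<\bar S\le a_\ell$. Let $A_l$ be the total length of its first $l$ phases, and define

$$D=\max_{l\le\ell}|A_l-a_l|+a_1+\xi\bar S .$$

We have $\sum_{l\le\ell}(a_l-a_{l-1})^2\le a_1^2+2\xi\bar S^2$. Doob's $L^2$ inequality gives

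$$
\mathbf E[D\mid S]\le3a_1+4\sqrt\xi\,\bar S. \tag{4}
$$

Suppose first that the host is $\mathcal S$. It draws the phase lengths privately. When a request completes phase $l$ in the guest, stop the clock until the request has left the host or has spent time $a_l$ there. The host then knows whether $S\le a_l$, and hence whether the request leaves the guest. No request leaves the guest before it leaves the host, so the host's load never exceeds the guest's. During such a stop, the host age of the request is below $a_l$. It is also at least $A_l$ plus all the stopped time that the request has caused. So the request causes at most $D$ units of stopped time in total.

Suppose next that the host is $\mathcal P$. When a request leaves at the end of phase $l$, the host draws $S$ from its conditional distribution on $(a_{l-1},a_l]$. Stop the clock whenever a request has guest age $a_{l-1}$ and is still in phase $l$ in the host. Then $S$ is known when it is needed, and again no request leaves the guest first. During a stop with $l\le L$, the host age is below $A_l$ and is at least $a_{l-1}$ plus the stopped time already caused. These stops therefore last at most $D$ in total. Stops with $l=L+1$ occur only after time $a_L$.

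In either case, $\mathcal S$ holds at most $K$ requests at once. The sum of $\bar S$ over the retained requests accepted before $H$ is therefore at most $K(H+a_L)$. Phase lengths are independent of $S$ and of the decision to accept. By (4),

$$
\nu\,\mathbf E\int_0^H(1-\phi)\,dt\le\nu\Big[3a_1\Lambda h+4\sqrt\xi\,K(h+a_L)+\mathbf E(H-a_L)^+\Big]\le\frac\eta4+\frac\eta4+\frac\eta2 .
$$

For the last term we used $\mathbf E(H-a_L)^+\le\mathbf EH^2/(4a_L)\le h^2/(2a_L)$. Apply Lemma 3. □

3.4. *The policy and its performance.* The network $\mathcal P$ is a finite Markov decision process. Its state consists of the stage and a multiset of at most $K$ triples (class, allocation, phase). There are at most

$$n\Big(1+(L+1)\sum_il_i\Big)^K$$

states.

The transition probabilities may be irrational. Replace the distribution of the final phase of each class by a rational distribution within total variation distance $\eta/(\Lambda h)$. The two versions of $\mathcal P$ can be coupled so that, with probability at least $1-\eta$, no arrival before $H$ has different marks. By (1), the value of any policy changes by at most $\eta$ times the larger of the two optimal values.

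Every policy terminates at $H$. An optimal stationary policy for the rounded process, and its value $\hat V$, can thus be found by linear programming [Puterman (1994)]. Treating each arrival as a separate decision state keeps the LP polynomial in the number of states and in $N$.

By Lemmas 5(i) and 6, the numbers $\hat V$, $V^*_{\mathcal P}$ and $V^*_{\mathcal S}$ agree within a factor $1+O(\eta)$, and all are at least $(1-O(\eta))V^*$. Convert the computed policy first by Lemma 6 and then by Lemma 5(ii). The result is feasible for $(1+3\gamma)\mathbf 1$ and has value at least $(1-O(\eta))\hat V$. With $\eta=\varepsilon$, this is (2). By (3) and Lemma 2, $K=O(d\gamma^{-2}\log(2d/\varepsilon))$. Rescaling $\varepsilon$ and $\gamma$ by absolute constants proves the main result.

THEOREM 1. *Let $\varepsilon,\gamma\in(0,1)$. For every loss network and each of the three criteria, an $\varepsilon$-solution with slack $\gamma$ can be computed deterministically in time*

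$$\Big(\frac{Nd}{\varepsilon\gamma}\Big)^{O(d\gamma^{-2}\log(2d/\varepsilon))}.$$

*In particular, the time is polynomial in the input length when $d$, $\varepsilon$ and $\gamma$ are fixed.*

REMARK 1. Some restriction on $d$ is necessary. Given a graph without isolated vertices, take a resource of capacity 1 for each edge. For each vertex, take a class that needs one unit of every incident edge, with unit arrival rate, mean service time and reward rate. For any slack $\gamma<1$, the optimal steady state reward lies between half the independence number and the independence number. No constant-factor approximation is possible unless P = NP [Zuckerman (2007)].

**4. Control without extra capacity.** In this section the capacities and allocations are integer vectors, and we do not rescale them.

4.1. *Bounded requirements.* Suppose that all coordinates of all allocations are at most $B$. The capacities are unrestricted, so small and large resources may occur in the same network. For small $\varepsilon$, let $C_0=\lceil B\varepsilon^{-2}\log(d/\varepsilon)\rceil$. Define $\tilde c_k=(1-\varepsilon)c_k$ if $c_k\ge C_0$, and $\tilde c_k=c_k$ otherwise.

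Simulate any policy feasible for $\mathbf c$. Keep each request that it accepts independently with probability $1-3\varepsilon$, and admit a kept request if it fits in $\tilde{\mathbf c}$. The simulation uses privately drawn service times for requests that are not admitted, and it does not see which requests are kept.

Condition on the simulated trajectory and consider a kept request. Only a resource with $c_k\ge C_0$ can block it. On such a resource, the other kept requests have mean total size at most $(1-3\varepsilon)c_k$, and the request itself needs at most $B\le\varepsilon c_k$. The squared sizes sum to at most $Bc_k$. By Hoeffding's inequality, the blocking probability on this resource is at most $\exp(-2\varepsilon^2c_k/B)\le\varepsilon/d$.

Thus every simulated acceptance is realized with conditional probability at least $1-4\varepsilon$. The optimal reward for $\tilde{\mathbf c}$ is therefore at least $(1-4\varepsilon)J^*$.

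Now apply Theorem 1 to $\tilde{\mathbf c}$ with $\gamma=1/C_0\le\varepsilon$. If $c_k\ge C_0$, then $(1+\gamma)\tilde c_k\le c_k$. Otherwise $(1+\gamma)c_k<c_k+1$, and integrality keeps the load at most $c_k$. We have proved the following result.

THEOREM 2. *Fix $d$, $B$ and $\varepsilon$. For integer networks with requirements at most $B$, an $\varepsilon$-solution with no slack can be computed in polynomial time, for each of the three criteria.*

4.2. *Exponential service times.* Now let the requirements be arbitrary integers and let $S_i\sim\exp(\mu_i)$. Put $C=\max_kc_k$ and $\varrho=\mu_{\max}/\mu_{\min}$. A large request may need the very last unit of capacity, so sampling is too coarse. Instead, we record sizes exactly unless many similar requests are present.

Let $\zeta=\varepsilon/n$ and $\xi=\zeta/8$. Round each $\mu_i$ down to a number $\hat\mu_i$ of the form $\mu_{\min}(1+\zeta)^a$, with $a$ an integer. Round each positive coordinate of $\mathbf b_{ij}$ up to a power of $1+\xi$, obtaining $\hat{\mathbf b}_{ij}$. The pair $(\hat\mu_i,\hat{\mathbf b}_{ij})$ is the *cell* of the request. The number $Q$ of cells is at most $(\zeta^{-1}\log(4C\varrho))^{O(d)}$. Requests with a zero allocation need not be recorded. Set

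$$
M=\lceil13Q/\zeta^2\rceil,\qquad u=\frac2\zeta\log\frac{3QM}\zeta,\qquad K'=\lceil2Me^u\rceil .
$$

In the *cell network* $\mathcal C$, class $i$ has service rate $\hat\mu_i$. An accepted request is *listed*, and charged its true size, if its cell currently holds fewer than $K'$ listed requests. Otherwise it is *pooled* and charged its rounded size. The total charge may not exceed $\mathbf c$.

The state consists of the stage and, for each cell, the listed sizes and the number of pooled requests. Hence $\mathcal C$ is a Markov decision process with at most

$$
n\big[(C+1)^{dK'}(dC+1)\big]^Q \tag{5}
$$

states. Any policy for $\mathcal C$ can be used in the original network with the same value. One simply keeps a class $i$ request with service time $S$ in the recorded state for time $S\mu_i/\hat\mu_i\ge S$.

LEMMA 7. *$V^*_{\mathcal C}\ge(1-4\varepsilon)V^*$.*

PROOF. Let $\mathcal C$ be the host and the original network the guest. A request with host service time $\hat S$ has guest service time $\hat S\hat\mu_i/\mu_i\ge\hat S/(1+\zeta)$. Run the clock at speed $(1+\zeta)^{-2}$ unless it is stopped. The request then remains in the guest for at least $(1+\zeta)\hat S$ units of host time.

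In addition, the host *skips* each request accepted by the guest with probability $\zeta$, and draws its $\hat S$ privately. This costs at most $\zeta V^*$ beyond the loss in Lemma 3.

For a cell $q$, let $N_q$ count the requests accepted by the guest whose host age is below $(1+\zeta)\hat S$. All of them are still in the guest. Let $D_q$ count the skipped ones among them, and let $P_q\le N_q$ count the pooled requests in the host. Call $q$ *crowded* if it holds $K'$ listed requests or if $P_q\ge1$. Stop the clock whenever some crowded cell has

$$D_q<2\xi(P_q+1).$$

In a cell with rounded size $\hat{\mathbf b}$, each pooled request is overcharged by at most $\xi\hat{\mathbf b}$, and each skipped request saves at least $\hat{\mathbf b}/2$. In an uncrowded cell nothing is overcharged, and a new request would be listed. So while the clock runs, the host can accept whatever the guest accepts.

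Fix $t$ and a cell $q$ with rate $\hat\mu$, and condition on the stage times. Put $\tau=u/\hat\mu$. If $q$ stops the clock at time $t$, one of the following events occurs.

(a) *$N_q\ge M$ and $D_q<\zeta(N_q+1)/4$.* Reveal the skips in order of arrival, as in Lemma 4. Since $1-\zeta+\zeta/e\le e^{-\zeta/2}$, we get $\mathbf E\exp(\zeta N_q/2-D_q)\le1$. The event has probability at most $e^{-\zeta(M-1)/4}$.

(b) *$N_q<M$, and the cell held $K'$ listed requests at some time in $[t-\tau,t]$.* At the first such time, their residual service times are independent and exponential, given the host's observations. The number that survive to time $t$ therefore dominates a binomial variable of mean $K'e^{-u}\ge2M$. By Chebyshev's inequality, the event has probability at most $2/M$.

(c) *$N_q<M$, and the host holds a request of this cell that is older than $\tau$.* Consider an accepted request whose age at time $t$ is $a>\tau$. Given that it is counted in $N_q$, the probability that $\hat S>a$ is $\exp(-\hat\mu a\zeta/(1+\zeta))\le e^{-u\zeta/2}$. Reveal the marks in order of arrival, and take a union bound over the first $M$ such requests counted in $N_q$. The event has probability at most $Me^{-u\zeta/2}$.

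These cases are exhaustive, because a pooled request of age at most $\tau$ found $K'$ listed requests when it arrived. By the choice of $M$ and $u$, each probability is at most $\zeta/(3Q)$. The clock is thus stopped at time $t$ with probability at most $\zeta$, and $\mathbf E[1-\phi(t)]\le3\zeta$. The total loss is at most $(3\zeta n+\zeta)V^*\le4\varepsilon V^*$. □

Solving $\mathcal C$ by linear programming gives (2) with no extra capacity. Since $K'=(Q/\zeta)^{O(1/\zeta)}$, the bound (5) yields the following result.

THEOREM 3. *Fix $d$ and $\varepsilon$. For integer networks with exponential service times, and for each of the three criteria, an $\varepsilon$-solution with no slack can be computed in time*

$$N^{O(1)}\exp\big((\log(4C\varrho))^{f}\big),$$

*where $f$ depends only on $d$ and $\varepsilon$.*

**5. Extra capacity is necessary in general.** We reduce vertex cover to steady state control of a single resource of capacity 1. The notation in this section is local.

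Let $G=(\mathcal V,\mathcal E)$ be a cubic graph with minimum vertex cover size $\mathrm{vc}(G)$, and put $n=|\mathcal V|+|\mathcal E|$. There is a constant $\varepsilon_1>0$ such that estimating $\mathrm{vc}(G)$ within a factor $1+\varepsilon_1$ is NP-hard [Alimonti and Kann (2000) and Chlebík and Chlebíková (2006)].

5.1. *The network.* Identify the edges and vertices with *levels* $v=1,\dots,n$, numbering the edges first. Let $\eta$ be a small rational constant. All constants in $O(\cdot)$ are absolute. Define

$$
\tau_v=\eta^{-2v},\qquad T_v=\tau_v/\eta,\qquad h_v=\eta^{3v},\qquad p_v=\tfrac25+3h_v,\qquad b=\eta^4h_n .
$$

Let $\ell_v=(1+\eta)h_v$ if $v$ is an edge, and $\ell_v=\eta h_v$ if $v$ is a vertex. The following classes have deterministic service times.

| Class | Size | Service time | Arrival rate | Reward rate |
|---|---|---|---|---|
| Guard | $4/5$ | $1$ | $\eta^3$ | $3\eta^{-4}$ |
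| Trigger $v$ | $1-p_v$ | $\tau_v$ | $\eta/(n\tau_v)$ | $3/\eta$ |
| Partner $v$ | $p_v-\ell_v$ | $\eta\tau_v$ | $1/(\eta^2\tau_v)$ | $1/\eta$ |

For each edge $e$ and endpoint $u$ there is also a *small class* $(e,u)$, with size $b$ and reward rate $b/(n(h_e+h_u))$. For $v\in\{e,u\}$, its requests with service time $T_v$ arrive at rate $h_v/(bT_v)$. The controller cannot distinguish the two kinds on arrival. If the class is fully accepted, it earns $1/n$ per unit time and places mean load $h_v$ on each of its two levels. All numbers have $O(n)$ bits.

The sizes have the following consequences.

- A guard excludes all triggers and partners.
- At most one trigger and at most two partners fit. At most one partner fits together with a trigger.
- Trigger $v$ and partner $w$ fit together only if $w\ge v$. If $w=v$, they leave exactly $\ell_v$ for the small classes.

Thus trigger $v$ offers an unpredictable opportunity to earn the reward of partner $v$, provided the long-lived small requests are few enough. Put

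$$J_G=\frac3\eta+\frac{2|\mathcal E|+|\mathcal V|-\mathrm{vc}(G)}n .$$

5.2. *Bounds on the optimal reward.*

LEMMA 8. *$J^*\ge J_G-O(\eta)$.*

PROOF. Fix a minimum cover and, for each edge $e$, an endpoint $u(e)$ in it. Use the following rules, always subject to capacity, and reject all other requests.

- Accept guards and triggers.
- Accept the classes $(e,u(e))$ when no trigger is present.
- Accept partner $v$ when trigger $v$ is present and has age in $[\eta\tau_v,(1-\eta)\tau_v]$.

Partners are then present only together with their triggers. Compare with the system in which all guards, triggers and chosen small classes are accepted. A trigger is present with probability at most $\eta$, a guard with probability at most $\eta^3$, and the mean small load is at most $4\eta^3$.

Except with probability $O(\eta^3)$, either a trigger is present or an arriving guard would fit. Guards and triggers therefore earn $3/\eta-O(\eta)$ together. The small classes earn $|\mathcal E|/n-O(\eta)$.

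Let $v$ be an edge, or a vertex outside the cover. An arriving trigger $v$ is accepted with probability $1-O(\eta)$. After time $\eta\tau_v=T_{v-1}$, the only small requests left have service time at least $T_v$. In the comparison system, their total size is $b$ times a Poisson variable. Its mean is at most $h_v+4h_{v+1}$ for an edge and at most $4h_{v+1}$ for a vertex outside the cover. By Chebyshev's inequality, it exceeds $\ell_v$ with probability at most $8b/(\eta^2h_v)\le8\eta^2$.

If it does not, an arriving partner $v$ is accepted whenever none is present during the permitted interval. At most $1/\eta$ partners are accepted, so the expected time without a partner in that interval is at most $\eta\tau_v$. Partner $v$ therefore earns $(1-O(\eta))/n$ per unit time. There are $|\mathcal E|+|\mathcal V|-\mathrm{vc}(G)$ such levels. □

LEMMA 9. *$J^*\le J_G+O(\eta)$.*

PROOF. Fix a feasible policy. Write $\langle f\rangle=t^{-1}\mathbf E\int_0^tf(s)\,ds$. We omit terms that vanish as $t\to\infty$.

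*Guards, triggers and partners.* Let $W$ be the number of partners present. Let $I_0$ indicate that a partner but no trigger is present. Let $I_=$ indicate that a trigger and the partner of the same level are present, and let $I_>$ indicate a trigger together with a partner of a higher level.

Guards can be accepted only when there is no trigger and no partner. So guards and triggers earn at most $(3/\eta)(1-\langle I_0\rangle)$.

When partner $w$ is accepted, a lower trigger already present stays for at most $\tau_{w-1}=\eta\cdot\eta\tau_w$. Later triggers cover an expected time of at most $\eta\cdot\eta\tau_w$. Hence

$$\langle I_>\rangle\le2\eta\langle W\rangle\le2\eta(2\langle I_0\rangle+\eta).$$

Since $W\le2I_0+I_=+I_>$, the partners earn at most $(3/\eta)\langle I_0\rangle+2\eta+\langle I_=\rangle/\eta$. The three kinds of request together earn at most

$$
3/\eta+2\eta+\langle I_=\rangle/\eta. \tag{6}
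$$

*The levels.* For a small class $c=(e,u)$, let $a_c(s)\in[0,1]$ be the predictable probability that an arrival at time $s$ would be accepted. Set $a_c(s)=0$ for $s<0$. For $v\in\{e,u\}$, define

$$
x_{c,v}(s)=\frac1{T_v}\int_{s-(1-\eta)T_v}^sa_c(s')\,ds',\qquad y_v(s)=\sum_{c\ni v}x_{c,v}(s).
$$

Let $Y_v(s)$ be the total size of the small requests with service time $T_v$ that were accepted during $(s-(1-\eta)T_v,s)$. These requests stay until time $s+\tau_v$. So a trigger $v$ arriving at time $s$ can be joined by partner $v$ only if $Y_v(s)\le\ell_v$.

The difference $Y_v(s)-h_vy_v(s)$ is an increment of a compensated point process. It has mean zero and variance at most $3bh_v$. By Chebyshev's inequality, the probability that $Y_v(s)\le\ell_v$ and $y_v(s)>\ell_v/h_v+\eta$ is at most $3\eta^2$. Triggers are Poisson in the filtration that reveals service times on arrival. Therefore

$$
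\frac{\langle I_=\rangle}\eta\le\frac1n\Big\langle\sum_{e\in\mathcal E}\mathbf 1\{y_e\le1+2\eta\}+\sum_{u\in\mathcal V}\mathbf 1\{y_u\le2\eta\}\Big\rangle+3\eta^2. \tag{7}
$$

*The small classes.* Class $c=(e,u)$ earns at most $\langle a_c\rangle/n\le(\langle x_{c,e}\rangle+\eta)/n$. We claim that

$$
\langle x_{c,e}\mathbf 1\{y_u\le2\eta\}\rangle\le4\eta. \tag{8}
$$

Cut time into intervals of length $T_u/2$. In an interval starting at $s_0$, let $s_1$ be the last time with $y_u\le2\eta$, if there is one. Since $T_u/2+T_e\le(1-\eta)T_u$,

$$\int_{s_0}^{s_1}x_{c,e}(s)\,ds\le\int_{s_0-T_e}^{s_1}a_c(s)\,ds\le T_u\,y_u(s_1)\le2\eta T_u.$$

This proves (8).

*Extracting a cover.* Let $U(s)=\{u\in\mathcal V:y_u(s)>2\eta\}$. For each edge $e$, at every time,

$$
\sum_{u\in e\cap U}x_{(e,u),e}+\mathbf 1\{y_e\le1+2\eta\}\le1+(1+2\eta)\mathbf 1\{e\cap U\ne\varnothing\}. \tag{9}
$$

Indeed, the sum is zero if $e$ misses $U$, and it never exceeds $\min(y_e,2)$.

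Let $\mathrm{cov}(U)$ be the number of edges that meet $U$. By (6)–(9), the total reward is at most

$$\frac3\eta+\frac1n\big\langle|\mathcal E|+\mathrm{cov}(U)+|\mathcal V|-|U|\big\rangle+O(\eta).$$

Adding one endpoint of each uncovered edge turns $U$ into a cover. Thus $\mathrm{cov}(U)-|U|\le|\mathcal E|-\mathrm{vc}(G)$, and the lemma follows. □

Since $J^*=O(1/\eta)$, an estimate of $J^*$ with relative error $\eta^2$ has absolute error $O(\eta)$. By Lemmas 8 and 9, it determines $\mathrm{vc}(G)$ within $O(\eta)n$. A cubic graph has $\mathrm{vc}(G)\ge n/5$. Choosing $\eta$ small relative to $\varepsilon_1$ gives the following result.

THEOREM 4. *There is a constant $\varepsilon_0>0$ such that it is NP-hard to approximate the optimal steady state reward within a factor $1-\varepsilon_0$. This holds for a single resource, one allocation per class, and service times that take at most two values.*

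An $\varepsilon$-solution with no slack satisfies $(1-\varepsilon)J^*\le v\le J^*$. Hence Theorem 1 cannot be extended to $\gamma=0$ unless P = NP.

**6. Concluding remarks.** For a fixed number of resources, requests need not be small for near-optimal control to be computable in polynomial time. With a little extra capacity, it is enough to plan for a random sample of the requests whose size is independent of the number of classes and of the loads. Theorem 4 and Remark 1 show that neither the extra capacity nor the restriction on the number of resources can be dropped in general.

Several questions remain open. The exponent in Theorem 1 is too large for direct use, and we do not know whether it can be made independent of $\varepsilon$ and $\gamma$. Lemma 5(ii) applies to any policy for the sampled network, so heuristic solutions of that network can also be used.

The hardness proof uses nonexponential service times and exponentially many size scales, and it concerns the optimal value. For exponential service times, arbitrary sizes and no slack, we have obtained only the quasi-polynomial bound of Theorem 3. Whether a polynomial-time scheme exists in that case is open.

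Finally, stopping the clock is inexpensive because the arrival rates do not change with time. Arrival rates that vary on many time scales appear to require a different argument.
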